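\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\FF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathsf P}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Vlasov--Maxwell system in general domains]{Unique solvability of the Vlasov--Maxwell system in general domains with a conductor boundary condition}
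\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a collisionless relativistic plasma in a smooth three-dimensional domain with a perfectly conducting wall. For the inflow and diffuse boundary conditions we prove local-in-time existence and uniqueness for large data. The domain may be bounded or unbounded and need not be convex, and the force at the wall may have any sign. Cao and Kim had treated a half space with a force pointing toward the wall. In the half space we also show that the fields are Lipschitz without that assumption. For specular reflection we treat data without gliding particles. The distribution function is in general discontinuous, and the proof rests on a monotonicity property of the backward exit time.
\end{abstract}

\maketitle

\section*{Introduction}

A laboratory plasma lives inside a metal vessel, and a space plasma flows around conducting bodies. Such regions have curved walls and are seldom convex: neither a tokamak nor the exterior of a probe is. The force at the wall has no preferred direction either, since an electric field that draws ions to the wall pushes electrons away. In this paper we solve the initial-boundary value problem for a collisionless plasma, locally in time, without restricting the shape of the wall or the direction of the force.

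Let $\Om\subset\R^3$ be a domain with outward normal $n$. Put $\jv=\sqrt{1+|v|^2}$, $\hat v=v/\jv$ and $S=\p_t+\hat v\cdot\nabla_x$. In normalized units, the relativistic Vlasov--Maxwell system (RVM) for the density $f(t,x,v)$ and the field $F=(E,B)$ is
\begin{gather}
Sf+\FF\cdot\nabla_vf=0,\qquad \FF=E+E_{\rm ext}+\hat v\times(B+B_{\rm ext}),\label{vlasov}\\
\p_tE=\nabla\times B-J,\quad \p_tB=-\nabla\times E,\quad \nabla\cdot E=\rho,\quad\nabla\cdot B=0,\label{maxwell}
\end{gather}
with $(\rho,J)=\int(1,\hat v)f\,dv$ and initial data $f_0$ and $F_0=(E_0,B_0)$. The external fields are arbitrary bounded Lipschitz functions of $x$, and gravity can be included in $E_{\rm ext}$. The wall is a perfect conductor:
\begin{equation}\label{conductor}
n\times E=0,\qquad n\cdot B=0\qquad\text{on }\p\Om.
\end{equation}
Let $\gamma_\pm$ and $\gamma_0$ be the parts of $\p\Om\times\R^3$ where $\pm v\cdot n>0$ and $v\cdot n=0$. On $\gamma_-$ we impose one of the conditions
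\begin{gather}
f=g(t,x,v)+\mu(x,v)z_f(t,x),\qquad z_f=\int(\hat v\cdot n)_+f\,dv,\label{BC}\\
f(t,x,v)=f(t,x,R_xv),\qquad R_x=I-2n\otimes n.\label{spec}
\end{gather}
Condition \eqref{BC} is the inflow BC if $\mu=0$. It is the diffuse BC if $g=0$ and $\mu$ is a wall Maxwellian, whose temperature may vary. Condition \eqref{spec} is the specular BC.

In the whole space, the classical theory starts with Glassey and Strauss \cite{GS}; see also \cite{KS,BGP1}. A recent preprint \cite{OAI} gives global regularity for large data and one species. With a conducting wall, Guo \cite{Guo93} constructed global weak solutions, whose uniqueness is not known. He also showed that singularities can form at the wall \cite{Guo95}. In non-convex domains, discontinuities of kinetic solutions travel from $\gamma_0$ into the interior \cite{Kim}, and bounded variation is the natural regularity \cite{GKTT}. Solutions of bounded variation for Vlasov models in one space dimension are studied in \cite{FGS,BG}.

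In three dimensions, the closest result is that of Cao and Kim \cite{CK}. They proved local existence and uniqueness in the half space $\R^3_+=\{x_3>0\}$ for the three boundary conditions above, assuming that
\begin{equation}\label{sign}
\FF(0,x,v)\cdot n\ge c>0\qquad\text{on }\p\Om\times\R^3 .
\end{equation}
For the specular BC they also require $\nabla_{x,v}f_0$ to vanish exponentially at $\gamma_0$. Jang and Kim \cite{JK} obtained global solutions near steady states for the inflow BC, in the half space and under strong gravity. Both works use the flat wall to represent the field, and use the attractive force to keep singularities on $\gamma_0$. In bounded domains, local well-posedness is known near equilibrium when Landau collisions are added \cite{DGOY}. For the collisionless system in three dimensions we know of no earlier uniqueness theorem that allows particles to graze a curved conducting wall.

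\section*{Main Theorems}

We assume only that $\Om$ is \emph{uniformly smooth}: the signed distance to $\p\Om$, positive in $\Om$, is smooth with bounded derivatives within some distance $2r_0$ of $\p\Om$. Every smooth domain with compact boundary qualifies, and so do half spaces, slabs and cylinders. We fix a smooth function $d$ on $\R^3$ with bounded derivatives which equals the signed distance within distance $r_0$ of $\p\Om$, and which has the same sign and modulus at least $r_0$ elsewhere. The subscript ``ul'' denotes the supremum of a norm over unit balls. We write $\|\phi\|_m$ for the sum of the supremum norm and the Lipschitz constant of $\jv^m\phi$ on its domain.

\begin{definition}\label{defsol}
A field $F$ is \emph{admissible} if $F\in L^\infty\cap W^{1,1}_{\rm loc}([0,T]\times\bar\Om)$. A \emph{solution} of RVM consists of an admissible field and a function $f$, given in the interior and on $\gamma_\pm$, with $\jv^4f$ bounded. We require that \eqref{maxwell} and the boundary condition for $f$ hold almost everywhere, that \eqref{conductor} and $F(0)=F_0$ hold in the sense of traces, and that
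\[
\int_0^T\!\!\iint_{\Om\times\R^3}f(S\varphi+\FF\cdot\nabla_v\varphi)+\iint_{\Om\times\R^3}f_0\varphi(0)=\int_0^T\!\!\iint_{\p\Om\times\R^3}f\varphi\,\hat v\cdot n
\]
for all $\varphi\in C_c^1([0,T)\times\bar\Om\times\R^3)$.
\end{definition}

The hypotheses on the data are taken from the following list:
\begin{gather}
\|f_0\|_m+\|g\|_m+\|\mu\|_m<\infty,\qquad f_0=g(0)+\mu z_{f_0}\ \text{ on }\gamma_-;\label{A1}\\
\nabla\cdot E_0=\rho_0,\quad\nabla\cdot B_0=0,\qquad F_0\text{ satisfies \eqref{conductor}};\label{A2}\\
F_0\in H^2_\ul(\Om),\qquad n\times(\nabla\times B_0-J_0)=0\ \text{ on }\p\Om.\label{A3}
\end{gather}
The last identity is the time derivative of $n\times E=0$ at $t=0$.

\begin{theorem}[inflow and diffuse BC]\label{main1}
Let $\Om$ be any uniformly smooth domain. Assume \eqref{A1} with $m=9$, \eqref{A2} and \eqref{A3}. Then there is $T>0$, depending only on $\Om$ and on the norms of the data and the external fields, such that RVM with \eqref{BC} has exactly one solution on $[0,T]$. It satisfies $F,\nabla_{t,x}F\in L^\infty(0,T;L^{10/3}_\ul)$ and
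\begin{equation}\label{modulus}
|f|\le C\jv^{-m},\qquad \int|f(t_1,x_1,v)-f(t_2,x_2,v)|\,dv\le C\big(|t_1-t_2|+|x_1-x_2|^{1/2}\big)
\end{equation}
up to the boundary. If $f_0,g,\mu\ge0$, then $f\ge0$.
\end{theorem}

For a flat wall we need less from the data and obtain more.

\begin{theorem}[half space]\label{main2}
Let $\Om=\R^3_+$ and $F_0\in W^{2,\infty}(\Om)$. Assume \eqref{A1} with some $m>4$, and \eqref{A2}. Then RVM with \eqref{BC} has exactly one solution on some interval $[0,T]$. It satisfies \eqref{modulus}, and $F\in W^{1,\infty}((0,T)\times\Om)$.
\end{theorem}

Put $\PP(v)=I-\hat v\otimes\hat v$, so that $\nabla_v\hat v=\PP(v)/\jv$. The second derivative of $d$ along a trajectory is
\[
\alpha_F=\hat v\cdot\nabla^2d\,\hat v+\jv^{-1}\nabla d\cdot\PP(v)\FF .
\]

\begin{theorem}[specular BC]\label{main3}
Let $\Om$ be uniformly smooth, and assume \eqref{A2} and \eqref{A3}. Let $f_0$ be bounded and Lipschitz, vanish for large $|v|$, and satisfy \eqref{spec}. Suppose that for some $c_0>0$,
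\begin{equation}\label{noglide}
\max\{d,\ |\hat v\cdot\nabla d|,\ \alpha_{F_0}\}\ge c_0\qquad\text{on }\operatorname{supp}f_0 .
\end{equation}
Then RVM with \eqref{spec} has a solution on some interval $[0,T]$ with the regularity in Theorem \ref{main1}. It is the only solution with a uniformly continuous field.
\end{theorem}

\begin{remark}
Theorem \ref{main1} removes both the flat wall and the sign condition \eqref{sign} from the unique solvability in \cite[Theorems 1 and 2]{CK}. The price is faster decay in $v$ and the compatibility condition in \eqref{A3}. Theorem \ref{main2} has neither cost, and it lowers the weight on the derivatives of the data from $\jv^{5+\delta}$ to $\jv^{4+\delta}$. We do take $f_0$ Lipschitz, while \cite{CK} allows a weighted singularity of $\p_{x_3}f_0$ at $\gamma_0$. Our uniqueness class assumes no regularity of $f$.
\end{remark}

\begin{remark}
The theorems hold for finitely many species, each with its own external force. After rescaling its momentum, each species solves \eqref{vlasov} with $F$ multiplied by a constant. The kinetic estimates then apply to each species, and the field estimates are linear in $f$.
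\end{remark}

\begin{remark}
Without \eqref{sign}, $f$ can be discontinuous and the exponent $1/2$ in \eqref{modulus} is optimal. Take two species in $\R^3_+$ with equal masses and opposite charges, both subject to the external force $\mathbf e_3$, with $f_0=0$, $F_0=0$, $\mu=0$ and $g=te^{-|v|^2}$. Then $F=0$, and $v_1$, $v_2$ and $\jv-x_3$ are conserved along trajectories. So $f$ jumps across the surface $\jv-x_3=\langle(v_1,v_2)\rangle$, $0<v_3<t$. Moreover $f=0$ when $v_3^2<2x_3$, whereas $f=g$ when $x_3=0<v_3$.
\end{remark}

\begin{remark}
In a bounded domain, \eqref{noglide} says that $\alpha_{F_0}>0$ on $\gamma_0\cap\operatorname{supp}f_0$, that is, grazing particles leave the wall. No flatness of $f_0$ is required. Theorem \ref{main3} thus complements \cite[Theorem 3]{CK} and does not contain it. We do not settle specular reflection for arbitrary data, nor global existence.
\end{remark}

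\section*{Difficulties and Key Ingredients}

\subsubsection*{$\bullet$ \textbf{Regularity of the field without a representation formula}}
The energy method gives $F\in H^1$, and a bounded field needs more than $3/2$ derivatives. Since particles are slower than light, one expects a gain, as in \cite{GS} and in the nonresonant smoothing of Bouchut, Golse and Pallard \cite{BGP2}. At a wall the gain is limited by the boundary trace of a free wave, and the usual trace theorem leaves exactly $1/2$. Waves have better traces than general functions; see Tataru \cite{Tataru}. An elementary estimate of this kind gives us a gain of $5/8$.

\subsubsection*{$\bullet$ \textbf{Lipschitz trajectories in a H\"older field}}
The resulting field is only H\"older continuous. We write the Lorentz force as $SG+H$ with $G$ and $H$ Lipschitz, and absorb $G$ into the momentum. In the whole space, Jabin and Masmoudi \cite{JM} used nonresonance to construct flows for rough fields. We work in Lorentz-stretched coordinates, so that one time interval serves all momenta.

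\subsubsection*{$\bullet$ \textbf{Monotonicity of the exit time}}
The backward exit time may jump, but for short times it is monotone in the normal momentum. A perturbation of size $\e$ can therefore move it across a given level only for a set of momenta of measure $O(\e)$. This replaces the kinetic weight of \cite{CK}. The observation that integration in $v$ tames the grazing singularity appears, for convex domains, in Cao, Kim and Lee \cite{CKL}.

\subsubsection*{$\bullet$ \textbf{Stability in $L^2_xL^1_v$}}
Discontinuous solutions of a transport equation are naturally compared in $L^1$, and Maxwell fields in $L^2$. We bound the square of the $L^1_v$ error by an error weighted with the size of the perturbation. This resembles the weighted volume error used for interfaces by Fischer and Hensel \cite{FH}. Only one of the two solutions has to be regular.

\section{The linear equations}

Put $\cM F=(\p_tE-\nabla\times B,\ \p_tB+\nabla\times E,\ \nabla\cdot E,\ \nabla\cdot B)$. Then \eqref{maxwell} reads $\cM F=(-J,0,\rho,0)$, and
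\begin{equation}\label{box}
\Box:=\p_t^2-\Delta=\cM'\cM,\qquad \cM'q=(\p_tq_1+\nabla\times q_2-\nabla q_3,\ \p_tq_2-\nabla\times q_1-\nabla q_4).
\end{equation}
We always take $T\le1$, and we treat two settings together.
\begin{itemize}
\item[(G)] The domain is general, $m=9$ and $a=1$. The space $\cX$ consists of the fields that satisfy \eqref{conductor} and have finite norm
\[
\|F\|_\cX=\operatorname*{ess\,sup}_{t\le T}\big(\|F\|_{W^{1,10/3}_\ul}+\|\p_tF\|_{L^{10/3}_\ul}+\|\cM F\|_{C^{1/10}(\bar\Om)}\big).
\]
By Morrey's inequality, this norm controls $F(t)$ in $C^{1/10}(\bar\Om)$.
\item[(H)] The domain is $\R^3_+$, $d=x_3$, $m>4$, $a=0$ and $\cX=W^{1,\infty}((0,T)\times\Om)$.
\end{itemize}
The letter $K$ denotes constants that depend only on $\Om$, $m$, the external fields and a bound $M_1$ for $\|F\|_\cX$. The letter $Q$ denotes a ball of radius $1/100$ in momentum space, with center $v_0$, and $p=\langle v_0\rangle$.

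\subsection*{The Maxwell equations}
The operator $\cA(E,B)=(\nabla\times B,-\nabla\times E)$ with the condition $n\times E=0$ is skew-adjoint on $L^2(\Om)$. Its range consists of divergence-free fields with $n\cdot B=0$. The group $e^{t\cA}$ propagates at speed at most one, so it also acts on $L^2_\ul$.

We use the standard div-curl estimate \cite{AS}, localized by a partition of unity. If $r\in\{2,10/3\}$, and $n\times u=0$ or $n\cdot u=0$ on $\p\Om$, then
\begin{equation}\label{divcurl}
\|u\|_{W^{1,r}_\ul}\le C\big(\|\nabla\times u\|_{L^r_\ul}+\|\nabla\cdot u\|_{L^r_\ul}+\|u\|_{L^2_\ul}\big)
\end{equation}
whenever the right side is finite. For $r=2$ this also holds with global norms.

Near the wall put $\bar x=x-2d\nabla d$ and $R_x=I-2\nabla d\otimes\nabla d$. We extend a field satisfying \eqref{conductor} to $x\notin\Om$ by
\[
\tilde F(x)=\chi(d(x))\big(-R_xE(\bar x),\,R_xB(\bar x)\big),
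\]
where $\chi$ is a cutoff supported in $(-r_0/2,r_0/2)$ and equal to $1$ near $0$. By \eqref{conductor} the traces from the two sides agree, so $\cM\tilde F$ has no surface term. Reflection in a plane is a symmetry of the Maxwell equations, and $\nabla\bar x=R_x-2d\nabla^2d$. Hence, with $d_-=\max(-d,0)$,
\begin{equation}\label{reflect}
\cM\tilde F=\mathsf c_0\,(\cM F)(\bar x)+\mathsf c_1F(\bar x)+d_-\mathsf c_2\,(\nabla F)(\bar x)\qquad\text{outside }\Om,
\end{equation}
where the coefficients $\mathsf c_i(x)$ and their derivatives are bounded.

\subsection*{The Vlasov equation}
Define
\[
\Sigma^-=(\{0\}\times\bar\Om\times\R^3)\cup([0,T]\times\overline{\gamma_-}),\qquad \Sigma^+_t=(\{t\}\times\Om\times\R^3)\cup((0,t)\times\gamma_+).
\]
Let $d\nu=dx\,dv$ on the time slices and $d\nu=|\hat v\cdot n|\,dS\,dv\,dt$ on the wall. Along a characteristic $\dot X=\hat V$, $\dot V=\FF$, the function $d(X)$ has a bounded second derivative. By Rolle's theorem,
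\begin{equation}\label{rolle}
|\hat V\cdot n|\le C\ell\quad\text{at both ends of a wall-to-wall characteristic of duration }\ell,
\end{equation}
where $C$ depends on $\Om$ and $\|\FF\|_\infty$.

\begin{lemma}\label{linear}
Let $F$ be admissible and $t\le T$. Almost every point of $\Sigma_t^+$ is the end of a distinguished characteristic in $\Om$, called its \emph{arc}, which starts on $\Sigma^-$. The map from end points to starting points preserves $\nu$, and for $\varphi\ge0$,
\begin{equation}\label{foliate}
\int_{\Sigma_t^+}\int_{\rm arc}\varphi\,d\tau\,d\nu=\int_0^t\!\!\iint_{\Om\times\R^3}\varphi .
\end{equation}
For bounded data $\Gamma$ on $\Sigma^-$, equation \eqref{vlasov} has a unique bounded weak solution. On each arc, end point included, it equals the value of $\Gamma$ at the starting point.
\end{lemma}

\begin{proof}
Extend the fields to $\R^3$. The vector field $(\hat v,\FF)$ is bounded, divergence free and in $W^{1,1}_{\rm loc}$. By DiPerna and Lions \cite{DL} it has a measure-preserving flow, and a bounded distributional solution in an open set is constant along the pieces of almost every trajectory in that set.

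A trajectory that meets $\gamma_0$ spends time at least $\e$ in $\{|d|\le C\e^2,\ |\hat v\cdot\nabla d|\le C\e\}$, a set of measure $O(\e^3)$ locally. Such trajectories therefore form a null set. The others cross the wall transversally, finitely many times, and their pieces in $\Om$ are the arcs. Integrate $\e^{-1}\one_{0<d<\e}|\hat v\cdot\nabla d|\varphi$ along the flow, with $\varphi$ continuous and compactly supported away from $\gamma_0$, and let $\e\to0$. This shows that the starting points and the end points of the arcs are distributed according to $\nu$. So every bounded function on the set of arcs defines a weak solution. Its boundary values are its conditional expectations given the starting point or the end point.

A weak solution with zero data remains a distributional solution when extended by zero across $\gamma_-$ and $\{t=0\}$, and hence it vanishes. This proves uniqueness. It follows that every bounded function of the arc equals its conditional expectation given the starting point. Thus almost every arc is determined by its starting point and, by time reversal, by its end point. All the assertions follow.
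\end{proof}

\section{Representation of the Lorentz force}

In this section we work in setting (G). Fix $v_0$ and put $L=\PP(v_0)^{1/2}$. The eigenvalues of $L$ are $1,1,1/p$. We use the coordinates $y=L^{-1}x$ and write $\Om_*=L^{-1}\Om$. For $|v-v_0|\le1/10$ let $A(v)=L^{-1}\PP(v)L^{-1}$. Since $\PP(v)^{-1}=I+v\otimes v$ and $Lv_0=\hat v_0$,
\[
A(v)^{-1}=I-\hat v_0\otimes\hat v_0+\big(\hat v_0+L(v-v_0)\big)\otimes\big(\hat v_0+L(v-v_0)\big).
\]
Hence $\|A^{-1}-I\|\le1/4$ and $|\nabla_vA|\le C$, uniformly in $v_0$.

\begin{proposition}\label{normal}
Let $\|F\|_\cX\le M_1$. For almost every $t$, all $y\in\bar\Om_*$ and all $|v-v_0|\le1/10$,
\[
L\FF(t,Ly,v)=(\p_t+L^{-1}\hat v\cdot\nabla_y)G(t,y,v)+H(t,y,v).
\]
Here $|\nabla_yG|+|\nabla_y\nabla_vG|\le Kp$ for all $y\in\R^3$, and $|H(t,y_1,v)-H(t,y_2,v)|\le Kp|y_1-y_2|$ for $y_1,y_2\in\bar\Om_*$. The chain rule holds for $G$ along absolutely continuous curves $t\mapsto(y(t),v(t))$.
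\end{proposition}

\begin{proof}
The external fields can be put into $H$, so we omit them. Let $q=\cM\tilde F$ and $\tilde\FF=\tilde E+\hat v\times\tilde B$. Direct computation gives
\[
\nabla_x\times\tilde\FF=-S\tilde B+q_2+\hat vq_4,\qquad \nabla_x\cdot(\PP(v)\tilde\FF)=-S(\hat v\cdot\tilde E)+q_3+\hat v\cdot q_1 .
\]
Regard all functions as functions of $y$, and put $u=L\tilde\FF$. Then $\nabla_y\cdot(Au)=\nabla_x\cdot(\PP\tilde\FF)$, and each $\p_{y_k}u_i-\p_{y_i}u_k$ is a bounded linear combination of the components of $\nabla_x\times\tilde\FF$. From the identity
$A_{jk}\p_j\p_ku_i=\p_i\nabla\cdot(Au)+A_{jk}\p_j(\p_ku_i-\p_iu_k)$
we get
\[
(1-\nabla_y\cdot A\nabla_y)u=u+\nabla_y\cdot\big(S(\mathsf a\tilde F)+\mathsf bq\big),
\]
where the tensors $\mathsf a(v),\mathsf b(v)$ and their first derivatives are bounded uniformly in $v_0$. The fundamental solution $\cK$ of $1-\nabla\cdot A\nabla$ is a Yukawa potential composed with $A^{-1/2}$. It satisfies $|\nabla_y^j\nabla_v^i\cK|\le C_je^{-|y|/2}|y|^{-1-j}$ for $i\le1$. Set
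\[
G=\nabla\cK*(\mathsf a\tilde F),\qquad H=\cK*u+\nabla\cK*(\mathsf bq).
\]

Passing from $x$ to $y$ does not increase H\"older norms, and it multiplies $L^{10/3}_\ul$ norms by at most $p^{3/10}$. Since $|y|^{-2}\in L^{10/7}_{\rm loc}$, we obtain the bounds on $G$ by putting the $y$-derivative on $\tilde F$. For the same reason, $\nabla_{y,v}G$ is continuous, and $\p_tG$ is bounded and continuous in $(y,v)$ uniformly in $t$. This gives the chain rule.

The term $\cK*u$ is Lipschitz because $\nabla\cK\in L^1$. By \eqref{reflect}, after extending H\"older functions to $\R^3$, we can write
\[
q=q'+\one_{\Om_*}q''+d_-q''',
\]
with $q',q''$ bounded by $K$ in $C^{1/10}(\R^3)$ and $q'''$ bounded by $Kp^{3/10}$ in $L^{10/3}_\ul$. For $y_1,y_2\in\bar\Om_*$ we have $d_-(Ly')\le C|y_i-y'|$ for both $i$. Therefore
\[
|\nabla\cK(y_1-y')-\nabla\cK(y_2-y')|\,d_-(Ly')\le C|y_1-y_2|\sum_{i=1,2}\frac{e^{-|y_i-y'|/2}}{|y_i-y'|^2},
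\]
and H\"older's inequality handles $q'''$.

For $q'$ and $q''$ we bound the gradient at a point $y\notin\p\Om_*$. After subtracting their values at $y$, it remains to show that $|\nabla^2\cK*\one_{\Om_*}(y)|\le Cp$. Let $y_0$ be a nearest point of $\p\Om_*$, and let $\Pi$ be the tangent half space there, with inner normal $\mathsf n$. The function $\cK*\one_\Pi$ depends on one variable, takes values in $[0,1]$, and solves $\phi-(\mathsf n\cdot A\mathsf n)\phi''=\one_\Pi$. So its second derivatives are bounded.

The function $d(L\,\cdot)$ has a bounded Hessian, and its gradient at $y_0$ has length at least $1/p$. Thus every $y'$ in the symmetric difference of $\Om_*$ and $\Pi$ satisfies $|\mathsf n\cdot(y'-y_0)|\le Cp|y'-y_0|^2$. It also satisfies $|y'-y|\ge|y_0-y|$, and hence $|y'-y|\ge|y'-y_0|/2$. The integral of $|\nabla^2\cK(y-y')|$ over the symmetric difference is therefore at most $C\int_0^\infty e^{-r/4}r^{-3}\,pr^3\,dr\le Cp$.
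\end{proof}

\section{Regularity estimate of the field}

Let $0<t\le1$ and $\cO=(0,t)\times\Om$. Let $\mathcal F$ be the space-time Fourier transform, with variables $(\tau,\xi)$. For $\lambda\ge1$ put
\[
[U]_\lambda=\big\|\big(1+\lambda^{-1/2}\big||\xi|-|\tau|\big|\big)\mathcal FU\big\|_{L^2(\R^4)}.
\]

\begin{lemma}\label{trace}
If $\mathcal FU$ is supported where $|\tau|+|\xi|\le C\lambda$, then $\|U\|_{L^2(\p\cO)}\lesssim\lambda^{3/8}[U]_\lambda$.
\end{lemma}

\begin{proof}
On a time slice, the Cauchy--Schwarz inequality in $\tau$ gives the bound $\lambda^{1/4}[U]_\lambda$. For the wall, note that $[U]_\lambda$ controls
\[
\|U\|_2+\lambda^{-1}\|\nabla_xU\|_2+\lambda^{-2}\|\nabla_x^2U\|_2+\lambda^{-3/2}\|\Box U\|_2 .
\]
This quantity controls the square sum of its values on the pieces of a partition of unity in $x$ at a scale comparable to $\lambda^{-1/2}$. On each piece we rotate and flatten the wall. This changes $\Delta$ by $O(\lambda^{-1/2})\nabla^2+O(1)\nabla$, so the quantity changes by a bounded factor. We may thus assume that the wall is $\{x_3=0\}$. Now apply the Cauchy--Schwarz inequality in $\xi_3$, together with
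\[
\sup_{b\in\R}\int\frac{d\xi_3}{1+\lambda^{-3}(\xi_3^2-b)^2}=\lambda^{3/4}\sup_{b\in\R}\int\frac{ds}{1+(s^2-b)^2}\lesssim\lambda^{3/4}.\qedhere
\]
\end{proof}

Let $\Pi_\lambda$ be the spectral projector of $|\cA|$ onto $[\lambda,2\lambda)$.

\begin{lemma}\label{smooth}
Let $h,k_0,k,h_\p$ be compactly supported and vanish for $|v|>R$, where $R\ge1$. Suppose that
\[
S(\one_\cO h)=\one_\cO(k_0+\nabla_v\cdot k)+h_\p\,dS_{\p\cO}.
\]
Put $j=\int\hat vh\,dv$ and $\mathcal N=\|(h,k_0,k)\|_{L^2(\cO;L^1_v)}+\|h_\p\|_{L^2(\p\cO;L^1_v)}$. Then
\[
\Big\|\Pi_\lambda\int_0^te^{(t-s)\cA}(j(s),0)\,ds\Big\|_{L^2(\Om)}\lesssim R^{5/2}\lambda^{-5/8}\mathcal N .
\]
\end{lemma}

\begin{proof}
For $\lambda\le R^4$ this follows from unitarity, so let $\lambda>R^4$.

\emph{Step 1. The dual wave.} Let $\phi$ be a unit vector in the range of $\Pi_\lambda$. Fix a real Schwartz function $\theta$ with $\theta\ge1$ on $[0,1]$ and with Fourier support in $[-\frac12,\frac12]$. Put $\Phi(s)=\theta(s)e^{(s-t)\cA}\phi$. In $L^2(\R\times\Om)$ we have $\|\Phi\|+\|\cM\Phi\|\lesssim1$, and $\|\nabla\Phi\|\lesssim\lambda$ by \eqref{divcurl}.

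Let $\chi_0$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $u=\chi_0(\lambda^{1/2}d_-)\tilde\Phi$. Its time frequencies satisfy $\lambda/2\le|\tau|\le3\lambda$. The gradient of the cutoff is $O(\lambda d_-)$, and $d_-\le2\lambda^{-1/2}$ on its support. So \eqref{reflect} gives
\[
q:=\cM u=q'+d_-q'',\qquad\|q'\|_2\lesssim1,\quad\|q''\|_2\lesssim\lambda,\quad\|q\|_2\lesssim\lambda^{1/2}.
\]
By \eqref{box}, $[u]_\lambda\lesssim1$. We have to estimate $\int_\cO\int\theta^{-1}h\,\hat v\cdot\overline{u_E}\,dv$, where $u_E$ is the electric part of $u$. Split $u=u^1+u^2$, with
\[
\mathcal Fu^1=\chi_0\Big(\frac{|\xi|-|\tau|}\beta\Big)\mathcal Fu,\qquad\beta=\frac\lambda{100R^2}.
\]

\emph{Step 2. Away from the light cone.} By \eqref{box}, $\mathcal Fu^2=b(\tau,\xi)\mathcal Fq$ for a symbol with $|b|\lesssim\beta^{-1}$ and $|\nabla_\xi^2b|\lesssim\beta^{-3}$. Let $b_i$, $i\ge0$, be the symbol whose kernel in $x$ is that of $b$ multiplied by $\chi_0(2^{-i}\beta|x|)$. Thus $b_i$ is the convolution of $b$ with an even approximate identity at scale $2^{-i}\beta$, and Taylor's formula gives $|b-b_i|\lesssim4^{-i}\beta^{-1}$.

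Write $b=b_0+\sum_{i\ge1}(b_i-b_{i-1})$. At points of $\Om$, the $i$th term sees $q$ only where $d_-\lesssim2^i/\beta$. Hence
\[
\|u^2\|_{L^2(\R\times\Om)}\lesssim\sum_{i\ge0}4^{-i}\beta^{-1}(1+2^i\lambda/\beta)\lesssim R^4/\lambda\le R^{5/2}\lambda^{-5/8}.
\]

\emph{Step 3. Near the light cone.} Put $\omega=\operatorname{sgn}(\tau)\xi/|\xi|$. For $|v|\le2R$ we have $1+\hat v\cdot\omega\ge1/(2\jv^2)\ge1/(10R^2)$. So on the support of $\mathcal Fu^1$,
\[
|\tau+\hat v\cdot\xi|\ge|\xi|(1+\hat v\cdot\omega)-2\beta\gtrsim\lambda(1+\hat v\cdot\omega).
\]
Define $\psi$ by $\mathcal F\psi=\hat v\cdot\mathcal Fu^1_E/(i(\tau+\hat v\cdot\xi))$, so that $S\psi=\hat v\cdot u^1_E$.

Every $v$-derivative of $\hat v\cdot\omega$ is $O(1+\hat v\cdot\omega)$. Indeed, the gradient has length at most $\jv^{-1}\sqrt{1-(\hat v\cdot\omega)^2}$, and the higher derivatives are $O(\jv^{-2})$. Hence the multiplier defining $\psi$ and its $v$-derivatives are $O(\lambda^{-1}(1+\hat v\cdot\omega)^{-1})$. Also,
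\[
\int_{|v|\le2R}(1+\hat v\cdot\omega)^{-2}dv=\int_{|v|\le2R}\jv^2\,dv\lesssim R^5 .
\]
Thus $\int_{|v|\le2R}[\nabla_v^i\psi]_\lambda^2\,dv\lesssim R^5\lambda^{-2}$ for $i\le3$. By Lemma \ref{trace} and the embedding $H^3_v\subset W^{1,\infty}_v$, the function $\sup_{|v|\le2R}(|\psi|+|\nabla_v\psi|)$ is $O(R^{5/2}\lambda^{-5/8})$ in both $L^2(\cO)$ and $L^2(\p\cO)$. Testing the equation for $h$ with $\theta^{-1}\bar\psi$ now bounds the contribution of $u^1$.
\end{proof}

We apply this to solutions of the linear equation \eqref{vlasov} that are defined at every point, agree with their boundary values on $\Sigma^-$ and $\Sigma_t^+$, and satisfy, for all balls $Q$,
\begin{equation}\label{freg}
|f|\le N\jv^{-m},\qquad\int_Q|f(t_1,x_1,v)-f(t_2,x_2,v)|\,dv\le Np^{-m}\big(p^{3a}\delta+p\,\delta^{1/2}\one_{d(x_1)\ne d(x_2)}\big).
\end{equation}
Here $x_i\in\bar\Om$ and $\delta=|t_1-t_2|+|x_1-x_2|$. Summing over a cover by balls $Q$, we see that \eqref{freg} implies \eqref{modulus}.

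\begin{proposition}\label{field}
Let $(f_0,F_0)$ be as in Theorem \ref{main1} in setting (G), and as in Theorem \ref{main2} in setting (H). Let $\|F\|_\cX\le M_1$, and let $f$ solve \eqref{vlasov} with $f(0)=f_0$ and satisfy \eqref{freg}. Then
\begin{equation}\label{duhamel}
F^+(t)=e^{t\cA}F_0-\int_0^te^{(t-s)\cA}(J(s),0)\,ds
\end{equation}
solves \eqref{maxwell} and \eqref{conductor}, and $\|F^+\|_\cX\le C_0+C(M_1,N)T^{1/25}$. The constant $C_0$ depends only on $\Om$ and the norms of $f_0$ and $F_0$.
\end{proposition}

\begin{proof}
The divergence equations follow from \eqref{A2} and $\p_t\rho+\nabla\cdot J=0$. By \eqref{modulus} and interpolation,
\begin{equation}\label{sources}
\|\p_t(\rho,J)\|_\infty\le C,\qquad\|(\rho,J)(t)\|_{C^{1/10}}\le C_0+CT^{4/5}.
\end{equation}
Let $h=(f(\cdot+\eta)-f)/\eta$ be a difference quotient in $t$. It satisfies
\begin{equation}\label{quotient}
Sh=\nabla_v\cdot k,\qquad k=-\FF(\cdot+\eta)h-\eta^{-1}(\FF(\cdot+\eta)-\FF)f,
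\end{equation}
and $\int_Q|h|\,dv\le Np^{3a-m}$ at every point, including points of $\p\cO$.

\emph{Setting (G).} We have $\p_tF^+=e^{t\cA}F_1-U$, where
\[
F_1=\cA F_0-(J_0,0),\qquad U=\int_0^te^{(t-s)\cA}(\p_tJ,0)\,ds .
\]
By \eqref{A2} and \eqref{A3}, $F_1$ lies in $H^1_\ul$ and satisfies \eqref{conductor}. The group commutes with $\cA$ and preserves the divergences and $n\cdot B$. So \eqref{divcurl} gives $\|e^{t\cA}F_1\|_{H^1_\ul}\le C_0$.

To estimate $U$ on a unit ball we may replace $J$ by $\chi_1J$, where $\chi_1(x)$ is a cutoff equal to $1$ on the doubled ball. Then $\|U\|_2\le CT$. Decompose $\chi_1h$ smoothly into pieces with $\jv\sim R$, where $R$ is dyadic. By \eqref{quotient}, each piece satisfies the hypothesis of Lemma \ref{smooth} with $\mathcal N\le CR^{-3}$. Summing in $R$ and letting $\eta\to0$ gives $\|\Pi_\lambda U\|_2\le C\lambda^{-5/8}$. By \eqref{divcurl} and the inequality $\|\cdot\|_{10/3}\lesssim\|\cdot\|_2^{2/5}\|\cdot\|_{H^1}^{3/5}$,
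\[
\sum_{\lambda=1,2,4,\dots}\|\Pi_\lambda U\|_{10/3}\le C\sum_\lambda\lambda^{3/5}\min(T,\lambda^{-5/8})\le CT^{1/25}.
\]
The remainder $U_0=U-\sum_\lambda\Pi_\lambda U$ satisfies \eqref{conductor}, and $\|U_0\|_2+\|\cA U_0\|_2\le CT$. Its divergences are $\nabla\cdot(\chi_1(J(t)-J_0))$ and $0$. They are bounded in $L^2$, because $\nabla\cdot J=-\p_t\rho$. Hence $\|U_0\|_{H^1}\le C$ and $\|U_0\|_{10/3}\le CT^{2/5}$.

We have shown that $\|\p_tF^+\|_{L^{10/3}_\ul}\le C_0+CT^{1/25}$. The rest of the norm is controlled by \eqref{maxwell}, \eqref{divcurl} and \eqref{sources}.

\emph{Setting (H).} We use the method of images, as in \cite{CK}, with the Glassey--Strauss identity in the form of \cite{BGP1}. Reflect $F^+$ without a cutoff. The result solves the Maxwell equations in $\R^3$, with the sources $\one_\Om(\rho,J)$ and their mirror image. Let $\cY$ be the forward fundamental solution of $\Box$, let $\p\in\{\p_t,\p_1,\p_2\}$, and put $U=\p\tilde F^+$. By \eqref{box}, $U$ is the sum of three terms: $\cM'\cY*(U(0)\delta_{t=0},0,0)$, the field
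\begin{equation}\label{GSterm}
-\int(\mathcal G,\ \hat v\times\mathcal G)\,dv,\qquad\mathcal G=(\nabla+\hat v\p_t)\cY*(\one_{(0,T)\times\Om}\,\p f),
\end{equation}
and the mirror image of \eqref{GSterm}.

The function $U(0)$ is bounded, and Lipschitz on each side of the wall. For $|x_3|<t$, the fraction of the sphere $|y-x|=t$ above the wall is $(1+x_3/t)/2$, whose derivatives are $O(1/t)$. So Kirchhoff's formula bounds the first term by $C_0$.

The relation $(t\nabla+x\p_t)\cY=0$ gives
\[
(\nabla+\hat v\p_t)\cY=S(b\cY)-(Sb)\cY,\qquad b=\frac{t\hat v-x}{t-\hat v\cdot x},\qquad Sb=-\frac{b}{\jv^2(t-\hat v\cdot x)}.
\]
No term appears at the origin, since both sides are homogeneous of degree $-3$ in $\R^4$. For unit vectors $\omega$ we have $|\omega-\hat v|^2+\jv^{-2}=2(1-\hat v\cdot\omega)$. Therefore $|b|+|\nabla_vb|+t|Sb|\lesssim\jv$ on the cone $|x|=t$.

Replace $\p f$ in \eqref{GSterm} by a difference quotient $h$. It satisfies \eqref{quotient} with the corresponding shift, and $\int\jv(|h|+|k|)\,dv\le C$ because $m>4$. Move $S$ onto $\one_{(0,T)\times\Om}h$ and integrate by parts in $v$. The convolutions of $\cY$ with $\one_{t>0}$, $\delta_{t=0}$ and $\one_{t>0}\delta_{x_3=0}$, and that of $\cY/t$ with $\one_{t>0}$, are all at most $T$. So \eqref{GSterm} is bounded by $CT$, and $|\p F^+|\le C_0+CT$. Finally, \eqref{maxwell} expresses all six components of $\p_3F^+$ through these derivatives, $\rho$ and $J$.
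\end{proof}

\section{Estimates on trajectories}

In this section and the next, $\|F\|_\cX\le M_1$ and $T$ is small depending on $M_1$.

\begin{definition}
A \emph{path} of duration $\ell\in[0,t]$ is an absolutely continuous curve $(X,V):[t-\ell,t]\to\bar\Om\times\R^3$ with $\dot X=\hat V$. Its \emph{defect} is $\int|\dot V-\FF(\tau,X,V)|\,d\tau$. It is \emph{complete} if it starts on $\Sigma^-$.
\end{definition}

We compare two paths, with durations $\ell_i$ and defects at most $\kappa$, that end at points $(t_i,x_i,v_i)$ with $v_i\in Q$. Put
\[
\delta=|t_1-t_2|+|x_1-x_2|,\qquad\e=\kappa+p^{2a}\delta .
\]
In this section we assume that $\e\le c$, for a small constant $c=c(\Om)$. Then both momenta stay within $1/10$ of $v_0$.

\begin{lemma}\label{two}
For $0\le\sigma\le\min(\ell_1,\ell_2)$, with the $i$th path evaluated at time $t_i-\sigma$,
\begin{gather}
|V_1-V_2|\le Kp^a(|v_1-v_2|+\e),\label{twoV}\\
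|\hat V_1-\hat V_2-(\hat v_1-\hat v_2)|\le Kp^{-1}(\sigma|v_1-v_2|+\e).\label{twoX}
\end{gather}
\end{lemma}

\begin{proof}
During a time $|t_1-t_2|$, each $V_i$ changes by at most $K\e$, each $\hat V_i$ by at most $K\e/p$, and each $X_i$ by at most $\delta$. This settles the case $\sigma\le|t_1-t_2|$. Otherwise it allows us to pass to the common time interval. So assume that $t_1=t_2=t$. Let $r(\tau)$ be the sum of the two residuals $|\dot V_i-\FF(\tau,X_i,V_i)|$.

In setting (G), use Proposition \ref{normal} and put
\[
Y_i=L^{-1}X_i,\quad\xi=p(Y_1-Y_2),\quad\eta=L(V_1-V_2),\quad\Theta=\eta-G(\tau,Y_1,V_1)+G(\tau,Y_2,V_1).
\]
Then $\dot\xi=\bar A\eta$, where $\bar A$ is the mean of $pA(v)/\jv$ over the segment from $V_2$ to $V_1$. In particular $|\hat V_1-\hat V_2|\le|\dot Y_1-\dot Y_2|\le C|\eta|/p$. By the chain rule,
\begin{align*}
\dot\Theta={}&H(Y_1,V_1)-H(Y_2,V_1)-(\dot Y_1-\dot Y_2)\cdot\nabla_yG(Y_2,V_1)\\
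&-\dot V_1\cdot\big(\nabla_vG(Y_1,V_1)-\nabla_vG(Y_2,V_1)\big)+O(K|\hat V_1-\hat V_2|+r).
\end{align*}
All powers of $p$ cancel, and we obtain
\[
|\dot\xi|\le C|\eta|,\qquad|\eta-\Theta|\le K|\xi|,\qquad|\dot\Theta|\le K(1+r)|\xi|+K|\eta|+r .
\]
Since $|\xi(t)|\le\e$ and $\int r\le2\e$, Gronwall's inequality gives $|\xi|+|\eta|\le K(|v_1-v_2|+\e)$. This implies \eqref{twoV}. Inserting it back into the three inequalities gives
\[
|\xi|+|\eta-\eta(t)|\le K(\sigma|v_1-v_2|+\e)\qquad\text{at time }t-\sigma .
\]
As $|\bar A-\bar A(t)|\le K(\sigma+\kappa)$ and $\hat V_1-\hat V_2=p^{-1}L\bar A\eta$, we get \eqref{twoX}.

In setting (H) the force is Lipschitz. The same three inequalities hold with $\xi=X_1-X_2$ and $\Theta=\eta=V_1-V_2$, and we conclude in the same way, with $L=I$ and $A=\PP$.
\end{proof}

Call $Q$ \emph{grazing} at $x_1$ if $d(x_1)<r_0/2$ and $|\hat v_0\cdot\nabla d(x_1)|<1/2$.

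\begin{lemma}[exit time]\label{exit}
Fix $(t_i,x_i)$, $\kappa$ and $Q$. Consider pairs of complete paths as above with a common final momentum $v\in Q$.
\begin{enumerate}
\item If $Q$ is not grazing at $x_1$, then $|\ell_1-\ell_2|\le K\e$.
\item Let $Q$ be grazing at $x_1$, and let $0<\sigma<\min(t_1,t_2)$. Let $\mathcal E_\sigma$ be the set of $v\in Q$ for which some pair has $\min\ell_i\le\sigma\le\max\ell_i$. If $d(x_1)=d(x_2)$, the outer measure of $\mathcal E_\sigma$ is at most $K\e$. If $\kappa=0$ and $\sigma\ge2\sqrt\delta$, it is at most $K(\e+p\sqrt\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathsf e=\nabla d(x_1)$ and $\phi_i(s)=d(X_i(t_i-s))\ge0$. We first allow different final momenta $v_1,v_2\in Q$. We have
\[
\phi_1'-\phi_2'=-\nabla d(X_1)\cdot(\hat V_1-\hat V_2)-(\nabla d(X_1)-\nabla d(X_2))\cdot\hat V_2 .
\]
The last term vanishes in setting (H). In setting (G) it is at most $C|X_1-X_2|\le Kp^{-1}(s|v_1-v_2|+\e)$, by \eqref{twoX}. Using \eqref{twoX} again, we find
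\begin{equation}\label{mono}
\phi_1(s)-\phi_2(s)=d(x_1)-d(x_2)-s\,\mathsf e\cdot(\hat v_1-\hat v_2)+O\big(Ksp^{-1}(T|v_1-v_2|+\e)\big).
\end{equation}
We treat pairs with $\ell_2\le\ell_1$. The other pairs are handled in the same way.

(1) If $\ell_2=t_2$, then $\ell_1-\ell_2\le\delta$. Otherwise the second path starts on $\overline{\gamma_-}$, so $\phi_2(\ell_2)=0$ and $\nabla d\cdot\hat V_2\ge0$ there. Since $Q$ is not grazing, this forces $\mathsf e\cdot\hat v_0\ge1/2$, and then $\phi_1'\le-1/4$. By \eqref{mono}, $\phi_1(\ell_2)\le K\e$. As $\phi_1(\ell_1)\ge0$, the claim follows.

(2) Suppose that $v'$ and $v=v'+\theta\mathsf e$, with $\theta>0$, both admit pairs with $\ell_2\le\sigma\le\ell_1$. Since $Q$ is grazing, $\mathsf e\cdot(\hat v-\hat v')\ge\theta/(2p)$. Apply \eqref{mono} to the first path of $v$ and the second path of $v'$, at the duration $s=\ell_2$ of the latter. There $\phi_2=0\le\phi_1$. For small $T$ we get
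\begin{equation}\label{line}
\ell_2\,(\theta/4-K\e)\le p\,(d(x_1)-d(x_2)).
\end{equation}

Let $d(x_1)=d(x_2)$. If $\ell_2>0$, then $\theta\le K\e$ by \eqref{line}. If $\ell_2=0$, then both $x_i$ lie on the wall, and $\hat v\cdot\mathsf e\le0\le\hat v'\cdot\nabla d(x_2)$. Since $|\mathsf e-\nabla d(x_2)|\le C\e/p$, again $\theta\le K\e$. So the set under consideration meets each line parallel to $\mathsf e$ in a set of diameter at most $K\e$. It is compact, by the compactness of paths with bounded defect when $V$ is allowed to have bounded variation, or can be enlarged to a measurable set with the same property as follows. The argument above is unchanged if $v-v'-\theta\mathsf e$ is orthogonal to $\mathsf e$ and of length at most $c\e$. Hence the set meets each tube of width $c\e$ parallel to $\mathsf e$ in a set of diameter at most $K\e$, and its outer measure is at most $K\e$. (If $\e=0$, apply this with any larger $\kappa$.)

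Now let $\kappa=0$ and $\sigma\ge2\sqrt\delta$. Among the momenta that admit a pair with $\ell_2\ge\sqrt\delta$, \eqref{line} gives $\theta\le K(\e+p\sqrt\delta)$, and we conclude as before. Suppose instead that $v$ has a pair with $\ell_2<\sqrt\delta$. For $s\le2\sqrt\delta$ we have $\phi_i'(s)=-\mathsf e\cdot\hat v+O(K\sqrt\delta)$. The second path starts on $\overline{\gamma_-}$, so $\mathsf e\cdot\hat v\ge-K\sqrt\delta$. Moreover $\phi_1(\ell_2)=\phi_1(\ell_2)-\phi_2(\ell_2)\le K\delta$, so
\[
0\le\phi_1(2\sqrt\delta)\le K\delta-(2\sqrt\delta-\ell_2)\,\mathsf e\cdot\hat v .
\]
Thus $|\mathsf e\cdot\hat v|\le K\sqrt\delta$, which defines a subset of $Q$ of measure at most $Kp\sqrt\delta$.
\end{proof}

\section{Estimates for the inflow problem}

Let $\Gamma$ be a function on $\Sigma^-$ with $\|\Gamma\|_m<\infty$. Characteristics of $F$ exist because $F$ is continuous, and they are unique in $\bar\Om$ by Lemma \ref{two}. From a point $(t,x,v)\notin\Sigma^-$, follow the characteristic backward until it first meets the wall or reaches time $0$. This is a complete path. Let $f(t,x,v)$ be the value of $\Gamma$ at its start, and let $f=\Gamma$ on $\Sigma^-$. By Lemma \ref{linear}, $f$ is the weak solution with data $\Gamma$.

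For two complete paths with the same final momentum $v\in Q$ and with $\e\le c$, Lemma \ref{two} gives
\begin{equation}\label{compare}
|\Gamma(\text{start}_1)-\Gamma(\text{start}_2)|\le K\|\Gamma\|_m\,p^{-m}(|\ell_1-\ell_2|+p^a\e).
\end{equation}

\begin{proposition}\label{regular}
The solution $f$ satisfies \eqref{freg} with $N=K\|\Gamma\|_m$. If $\Gamma=f_0$ at $t=0$, then
\begin{equation}\label{flux}
\|z_f\|_{\rm Lip}\le K(\|f_0\|_m+T\|\Gamma\|_m),
\end{equation}
where $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant on $[0,T]\times\p\Om$.
\end{proposition}

\begin{proof}
The pointwise bound is clear, and it implies the second bound in \eqref{freg} when $p^{2a}\delta>c$. Otherwise use \eqref{compare} and Lemma \ref{exit} with $\kappa=0$. For a grazing ball,
\[
\int_Q|\ell_1-\ell_2|\,dv\le\delta+\int_0^{\min t_i}|\mathcal E_\sigma|\,d\sigma,
\]
and when $d(x_1)\ne d(x_2)$ the range $\sigma<2\sqrt\delta$ contributes at most $2\sqrt\delta$. This proves \eqref{freg}.

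Write $\Gamma=f_0+\Gamma^1$, with $f_0$ regarded as independent of time, and split $f=f^0+f^1$ accordingly. Since $d=0$ on the wall, \eqref{freg} gives $\|z_{f^0}\|_{\rm Lip}\le K\|f_0\|_m$. The function $\Gamma^1$ vanishes at $t=0$, so $|f^1|\le KT\|\Gamma\|_m\jv^{-m}$. By \eqref{rolle},
\[
z_{f^1}=\int\min\{(\hat v\cdot n)_+,KT\}f^1\,dv .
\]
Hence \eqref{freg} gives $\|z_{f^1}\|_{\rm Lip}\le KT\|\Gamma\|_m$.
\end{proof}

Put $\zeta(x)=e^{-|x-x_0|}$. For $\Lambda\ge1$ define
\[
\|u\|_\Lambda^2=\sup_{x_0}\int_0^T\!\!\int_\Om e^{-\Lambda t}\zeta|u|^2\,dx\,dt,\qquad|u|_\Lambda^2=\sup_{x_0}\int_0^T\!\!\int_{\p\Om}e^{-\Lambda t}\zeta|u|^2\,dS\,dt .
\]

\begin{proposition}\label{stable}
Let $F'$ be any admissible field, and let $f'$ be the solution of \eqref{vlasov} with field $F'$ and the same data $\Gamma$. Then
\[
\Big\|\int|f-f'|\,dv\Big\|_\Lambda+|z_f-z_{f'}|_\Lambda\le C\|F-F'\|_\Lambda,
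\]
where $C$ depends on $M_1$, $\|\Gamma\|_m$ and $\|F'\|_\infty$, but not on $\Lambda$.
\end{proposition}

\begin{proof}
Consider a point $(t,x,v)$ in the interior or on $\gamma_+$. Let $s$ be the starting time of its $F$-characteristic. Let $Z'=(X',V')$ be its $F'$-arc, with starting time $s'$. Put
\[
w=|s-s'|,\qquad D=\int_{s'}^t|\FF-\FF'|(\tau,Z'(\tau))\,d\tau,\qquad I=\int_{s'}^t\big(w|\FF-\FF'|\big)(\tau,Z'(\tau))\,d\tau .
\]
The arc $Z'$ is a complete path with defect $D$. Use \eqref{compare} if $D\le c$, and the pointwise bounds on $f$ and $f'$ otherwise. Since $m-a\ge4$, we get
\begin{equation}\label{pointwise}
|f-f'|\le C\jv^{-4}(w+D).
\end{equation}

\emph{Step 1.} Fix $(t,x)$. Let $d\pi=dv$ if $x\in\Om$, and $d\pi=(\hat v\cdot n)_+dv$ if $x\in\p\Om$. We claim that
\begin{equation}\label{claim}
\Big(\int_Qw\,d\pi\Big)^2\le K\int_Q(I+D^2)\,d\pi .
\end{equation}
If $Q$ is not grazing at $x$, then $w\le KD$ by Lemma \ref{exit}(1), and the claim follows.

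Let $Q$ be grazing. For $s'<\tau\le t$, form the path that follows the $F$-characteristic ending at $(\tau,Z'(\tau))$ and then follows $Z'$ up to time $t$. For $\tau=s'$, take $Z'$ itself. This path is complete, and its defect is $\int_\tau^t|\FF-\FF'|$ along $Z'$. Its starting time $s_\tau$ satisfies $s_t=s$, $s_{s'}=s'$ and $|s_\tau-s'|=w(\tau,Z'(\tau))$.

For $0<r<t$, let $Q_r$ be the set of $v\in Q$ for which $r$ lies strictly between $s'$ and $s$. For $v\in Q_r$, let $\mathcal T_r$ be the set of $\tau$ for which $r$ lies strictly between $s'$ and $s_\tau$, and put $y_r=\int_{\mathcal T_r}|\FF-\FF'|(\tau,Z'(\tau))\,d\tau$. By Fubini's theorem, $\int y_r\one_{Q_r}\,dr\le I$.

Let $\tau_r=\sup([s',t]\setminus\mathcal T_r)$. Then $(\tau_r,t]\subset\mathcal T_r$. If $\kappa>y_r$, we can choose $\tau\notin\mathcal T_r$ so close to $\tau_r$ that the corresponding path has defect at most $\kappa$. For this path, $r$ lies between $s_\tau$ and $s$. Lemma \ref{exit}(2), with $\delta=0$ and $\sigma=t-r$, now gives
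\[
\pi\{v\in Q_r:y_r<\kappa\}\le K\kappa\qquad\text{for all }\kappa>0,
\]
the case $\kappa>c$ being trivial. Therefore
\[
\int_{Q_r}y_r\,d\pi\ge\int_0^\infty(\pi(Q_r)-K\kappa)_+\,d\kappa=\frac{\pi(Q_r)^2}{2K}.
\]
Since $\int_Qw\,d\pi=\int_0^t\pi(Q_r)\,dr$, the Cauchy--Schwarz inequality in $r$ proves \eqref{claim}.

\emph{Step 2.} Let $W(t,x)=\int\jv^{-4}w\,d\pi$, a bounded function. Summing \eqref{claim} over a cover by balls $Q$, with the Cauchy--Schwarz inequality, gives $W^2\le K\int\jv^{-4}(I+D^2)\,d\pi$. The weight $\zeta\jv^{-4}$ changes by a bounded factor along an arc, and $D^2\le\int_{\rm arc}|\FF-\FF'|^2$. So \eqref{foliate}, applied to $F'$, gives
\[
\int_\Om\zeta W(t)^2+\int_0^t\!\!\int_{\p\Om}\zeta W^2+\int_{\Sigma_t^+}\zeta\jv^{-4}D^2\,d\nu\le C\int_0^t\!\!\int_\Om\zeta\big(W|F-F'|+|F-F'|^2\big).
\]
By Gronwall's inequality, the left side is at most $C\int_0^t\int_\Om\zeta|F-F'|^2$ for every $t\le T$. On $[0,T]$, the function $e^{-\Lambda\tau}$ is a positive superposition of the functions $\one_{\tau\le t}$. The proposition thus follows from \eqref{pointwise}.
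\end{proof}

\section{Local existence: inflow and diffuse BC}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Let $F$ be an admissible field and $z$ a bounded function on $[0,T]\times\p\Om$. Let $f$ solve \eqref{vlasov} with initial value $f_0$ and inflow $g+\mu z$. Define $\Psi(F,z)=(F^+,z_f)$, with $F^+$ as in \eqref{duhamel}. Solutions of RVM correspond to fixed points of $\Psi$.

\emph{Step 1. An invariant set.} Let
\[
\mathcal B=\{(F,z):\ \|F\|_\cX\le M_1,\ \|z\|_{\rm Lip}\le M_2,\ z(0)=z_{f_0}\}.
\]
For $(F,z)\in\mathcal B$, the initial value and the inflow agree at $t=0$, by \eqref{A1}. So they define a function $\Gamma$ on $\Sigma^-$ with $\|\Gamma\|_m\le C(1+M_2)$.

First choose $M_1=C_0+1$, with $C_0$ from Proposition \ref{field}. Then choose $M_2=K\|f_0\|_m+\|z_{f_0}\|_{\rm Lip}+1$, with $K$ from \eqref{flux}. For small $T$, Propositions \ref{regular} and \ref{field} give $\Psi(\mathcal B)\subset\mathcal B$. The set $\mathcal B$ contains $(0,z_{f_0})$. By weak lower semicontinuity it is complete for the norm
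\[
\|(F,z)\|_*^2=\|F\|_\Lambda^2+\Lambda^{-1/2}|z|_\Lambda^2 .
\]

\emph{Step 2. Contraction.} Let $(F,z)\in\mathcal B$. Let $F'$ be admissible and $z'$ bounded, and let $f'$ be the corresponding density. Write $f'=f''+u$, where both terms solve \eqref{vlasov} with field $F'$. The first has the same data as $f$, so Proposition \ref{stable} applies to $f-f''$. The second has initial value $0$ and inflow $\mu(z'-z)$. With $s'$ the starting time of an $F'$-arc, Lemma \ref{linear} gives
\begin{equation}\label{udata}
\int_{\Sigma_t^+}e^{-\Lambda s'}\zeta\jv^4u^2\,d\nu\le C|z-z'|_\Lambda^2\qquad\text{for all }t\le T.
\end{equation}
Hence $\|\int|u|\,dv\|_\Lambda\le C|z-z'|_\Lambda$.

At a point of $\gamma_+$ where $u(t,x,v)\ne0$, the arc starts on the wall. By \eqref{rolle},
\[
e^{-\Lambda t}\,\hat v\cdot n\le C(t-s')e^{-\Lambda t}\le C\Lambda^{-1}e^{-\Lambda s'}.
\]
Since $z_u^2\le C\int\jv^4(\hat v\cdot n)_+^2u^2\,dv$, estimate \eqref{udata} gives $|z_u|_\Lambda^2\le C\Lambda^{-1}|z-z'|_\Lambda^2$.

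For large $\Lambda$, the Maxwell energy identity with weight $e^{-\Lambda t}\zeta$ gives $\|F^+-F'^+\|_\Lambda^2\le C\Lambda^{-1}\|J-J'\|_\Lambda^2$. Altogether,
\begin{align*}
\|F^+-F'^+\|_\Lambda^2&\le C\Lambda^{-1}\big(\|F-F'\|_\Lambda^2+|z-z'|_\Lambda^2\big),\\
|z_f-z_{f'}|_\Lambda^2&\le C\|F-F'\|_\Lambda^2+C\Lambda^{-1}|z-z'|_\Lambda^2 .
\end{align*}
Thus
\begin{equation}\label{contract}
\|\Psi(F,z)-\Psi(F',z')\|_*^2\le C\Lambda^{-1/2}\|(F,z)-(F',z')\|_*^2,
\end{equation}
where $C$ depends on $(F',z')$ only through $\|F'\|_\infty$.

\emph{Step 3. Conclusion.} For large $\Lambda$, $\Psi$ is a contraction on $\mathcal B$. Its fixed point is a solution with the stated regularity. If $f_0,g,\mu\ge0$, the closed subset $\{z\ge0\}$ of $\mathcal B$ is invariant, so $f\ge0$. Given any other solution $(f',F')$ on $[0,T]$, apply \eqref{contract} with $z'=z_{f'}$, and with $\Lambda$ large depending on $\|F'\|_\infty$. This gives $F'=F$ and $z'=z$. Then $f'=f$ by Lemma \ref{linear}.
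\end{proof}

\section{Specular BC}

\begin{proof}[Proof of Theorem \ref{main3}]
We work in setting (G). Let $\cS_\eta$ be the $\eta$-neighborhood of $\operatorname{supp}f_0$ in $\bar\Om\times\R^3$. By uniform continuity there is $\eta>0$ such that \eqref{noglide} holds on $\cS_{4\eta}$, with $c_0/2$ and $\alpha_F$ in place of $c_0$ and $\alpha_{F_0}$, whenever $\|F-F_0\|_\infty\le\eta$. We consider continuous admissible fields with this property.

\emph{Step 1. Reduction to an inflow problem.} Let $(x,v)\in\gamma_+\cap\cS_{2\eta}$. For small $T$, neither the backward characteristic from $(t,x,v)$ nor the forward one from $(t,x,R_xv)$ meets the wall again in $[0,T]$. Indeed, by \eqref{rolle} a second contact forces $|\hat v\cdot n|\le CT$. Then $|R_xv-v|\le CT$, and the characteristic stays in $\cS_{4\eta}$ with $d+|\hat V\cdot\nabla d|\le CT<c_0/2$. So $d(X)$ is strictly convex, nonnegative and zero at both ends, which is impossible.

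For such $(x,v)$, let $g_F(t,x,R_xv)$ be the value of $f_0$ at the start of the backward characteristic. Put $g_F=0$ on the rest of $\gamma_-$. For small $T$, $g_F(t,x,R_xv)$ vanishes unless $(x,v)\in\cS_\eta$. Particles injected by $g_F$ do not return to the wall. Hence the solution of \eqref{vlasov} with initial value $f_0$ and inflow $g_F$ satisfies \eqref{spec}.

It is the only bounded solution of \eqref{vlasov} and \eqref{spec} with this initial value. If $u$ is the difference of two solutions, then $|u|$ is also a solution by Lemma \ref{linear}. Test its equation with $\zeta\jv^{-4}$. The boundary terms cancel, and Gronwall's inequality gives $u=0$.

\emph{Step 2. Existence.} Let $M_1=C_0+1$ and $\mathcal B=\{F:\|F\|_\cX\le M_1,\ F(0)=F_0\}$. For small $T$ this set is nonempty, by Propositions \ref{regular} and \ref{field} with $F=0$ and $\Gamma=f_0$. By interpolation, its elements satisfy $\|F-F_0\|_\infty\le CM_1T^{1/10}\le\eta/2$.

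For $F\in\mathcal B$, Lemma \ref{two} and the bound on the momenta give $\|g_F\|_9\le C$. Also $g_F(0)=f_0$ on $\gamma_-$. By Propositions \ref{regular} and \ref{field}, the map $F\mapsto F^+$ preserves $\mathcal B$ for small $T$.

Let $F\in\mathcal B$, and let $F'$ be any field as in Step 1. Lemma \ref{two} gives $|g_F-g_{F'}|(t,x,R_xv)\le CD(t,x,v)$, with $D$ as in the proof of Proposition \ref{stable}. By \eqref{foliate},
\[
\int_0^T\!\!\int_{\gamma_-}e^{-\Lambda t}\zeta\jv^4|g_F-g_{F'}|^2\,d\nu\le C\|F-F'\|_\Lambda^2 .
\]
Split $f'=f''+u$ as in the previous section, where $u$ now has inflow $g_{F'}-g_F$. Then \eqref{udata} holds with $\|F-F'\|_\Lambda^2$ on the right. Together with Proposition \ref{stable}, this gives
\begin{equation}\label{contractspec}
\|F^+-F'^+\|_\Lambda^2\le C\Lambda^{-1}\|F-F'\|_\Lambda^2 .
\end{equation}
So there is a fixed point $F\in\mathcal B$, and it yields a solution with the stated regularity.

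\emph{Step 3. Uniqueness.} Let $F'$ be the uniformly continuous field of another solution. Let $T'\in(0,T]$ be the largest time up to which $\|F'-F_0\|_\infty\le\eta$. By Step 1 and \eqref{contractspec}, $F'=F$ on $[0,T']$. Since $\|F-F_0\|_\infty\le\eta/2$, we must have $T'=T$. The densities then agree by Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} C. Amrouche and N. E. H. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions}, Math. Models Methods Appl. Sci. 23 (2013), 37--92.

\bibitem{BG} M. Badsi and B. Grosse, \emph{The plasma-wall dynamic: well-posedness}, arXiv:2607.11200.

\bibitem{BGP1} F. Bouchut, F. Golse and C. Pallard, \emph{Classical solutions and the Glassey--Strauss theorem for the 3D Vlasov--Maxwell system}, Arch. Ration. Mech. Anal. 170 (2003), 1--15.

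\bibitem{BGP2} F. Bouchut, F. Golse and C. Pallard, \emph{Nonresonant smoothing for coupled wave + transport equations and the Vlasov--Maxwell system}, Rev. Mat. Iberoamericana 20 (2004), 865--892.

\bibitem{CK} Y. Cao and C. Kim, \emph{Lipschitz continuous solutions of the Vlasov--Maxwell systems with a conductor boundary condition}, arXiv:2203.01615.

\bibitem{CKL} Y. Cao, C. Kim and D. Lee, \emph{Global strong solutions of the Vlasov--Poisson--Boltzmann system in bounded domains}, Arch. Ration. Mech. Anal. 233 (2019), 1027--1130.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DGOY} H. Dong, Y. Guo, Z. Ouyang and T. Yastrzhembskiy, \emph{The local well-posedness of the relativistic Vlasov--Maxwell--Landau system with the specular reflection boundary condition}, arXiv:2310.07192.

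\bibitem{FGS} F. Filbet, Y. Guo and C.-W. Shu, \emph{Analysis of the relativistic Vlasov--Maxwell model in an interval}, Quart. Appl. Math. 63 (2005), 691--714.

\bibitem{FH} J. Fischer and S. Hensel, \emph{Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem{GS} R. Glassey and W. Strauss, \emph{Singularity formation in a collisionless plasma could occur only at high velocities}, Arch. Ration. Mech. Anal. 92 (1986), 59--90.

\bibitem{Guo93} Y. Guo, \emph{Global weak solutions of the Vlasov--Maxwell system with boundary conditions}, Comm. Math. Phys. 154 (1993), 245--263.

\bibitem{Guo95} Y. Guo, \emph{Singular solutions of the Vlasov--Maxwell system on a half line}, Arch. Ration. Mech. Anal. 131 (1995), 241--304.

\bibitem{GKTT} Y. Guo, C. Kim, D. Tonon and A. Trescases, \emph{BV-regularity of the Boltzmann equation in non-convex domains}, Arch. Ration. Mech. Anal. 220 (2016), 1045--1093.

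\bibitem{JM} P.-E. Jabin and N. Masmoudi, \emph{DiPerna--Lions flow for relativistic particles in an electromagnetic field}, arXiv:1205.5244.

\bibitem{JK} J. W. Jang and C. Kim, \emph{Long-time dynamics of the 3D Vlasov--Maxwell system with boundaries}, arXiv:2509.11064.

\bibitem{Kim} C. Kim, \emph{Formation and propagation of discontinuity for Boltzmann equation in non-convex domains}, Comm. Math. Phys. 308 (2011), 641--701.

\bibitem{KS} S. Klainerman and G. Staffilani, \emph{A new approach to study the Vlasov--Maxwell system}, Commun. Pure Appl. Anal. 1 (2002), 103--125.

\bibitem{OAI} OpenAI, \emph{Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system}, preprint (2026), github.com/openai/math.

\bibitem{Tataru} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 185--206.

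\end{thebibliography}

\end{document}
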